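\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spr}{spr}

\title{The Lyapunov spectrum of random matrices with independent rows, and consensus on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
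\maketitle

\begin{abstract}
We compute the distribution of the Lyapunov exponents of a product of i.i.d.\ random matrices with independent rows. The mean matrix and the covariance matrices of the rows are arbitrary, the entries need not be Gaussian, and no invariance is assumed. The answer is the value of an explicit finite-dimensional concave--convex problem. The error tends to zero with the largest variance of a row in a single direction, uniformly in the dimension, at a rate that is optimal up to iterated logarithms. The formula covers the Gaussian consensus process of Crane and Volkov on every network with small weights. For symmetric weights we evaluate it in closed form, and show that the limiting spectrum and the consensus threshold do not depend on the size or geometry of the network.
\end{abstract}

\section{Introduction}

In this paper we compute the Lyapunov spectrum of a large class of random matrix products that have no symmetry. Our starting point is the Gaussian consensus process of Crane and Volkov \cite{CV}. This opinion model lives on the complete graph and is driven by a product of matrices, each a multiple of the identity plus a Ginibre matrix. Crane and Volkov locate its phase transition by evaluating the Lyapunov exponents. They ask what happens on a weighted network, and they identify the obstacle: the factors cease to be invariant under orthogonal conjugation.

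This obstacle is an old one. Newman \cite{Newman} used invariance to find all the exponents of Ginibre products, and Forrester and Zhang \cite{FZ} treated the identity plus a Ginibre matrix. Isopi and Newman \cite{IN} proved that Newman's limiting \emph{triangle law} holds for centred i.i.d.\ entries with a bounded density and a finite fourth moment; see also Nguyen \cite{Nguyen}. Kargin \cite{Kargin} computed the exponents of free operators, for which the dimension is infinite from the outset.

More recently, Drogin \cite{Drogin} found the asymptotic top exponent of the transfer matrices of a block Anderson model. He also bounded the gaps between exponents from below, both there and for a deterministic matrix plus a Ginibre matrix. Clark \cite{Clark} and Wang and Dai \cite{WD} derived the spectra of random neural networks from space--time determinants, under assumptions about the large-dimension limit. We know of no earlier proof of a formula for the spectrum with a general mean and covariance structure.

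The main difficulty is the order of limits. Lyapunov exponents are defined by sending time to infinity in a fixed dimension, whereas random matrix methods usually send the dimension to infinity first. We overcome this with a determinant estimate whose error per row does not depend on the size of the matrix.

\subsection{Models}

Fix $\Gamma\ge 3$. Throughout, $c$ denotes a constant that depends only on $\Gamma$ and may change from line to line. We call a random row vector $y\in\C^n$ \emph{admissible} if
\[ y=a+\xi B, \]
where $a\in\C^n$ and the real matrix $B$ are deterministic, and the row vector $\xi$ has independent real coordinates with mean $0$, variance $1$, fourth moment at most $\Gamma$ and density at most $\Gamma$. The covariance matrix of $y$ is $C=B^TB$. Every real Gaussian vector is admissible, however degenerate.

In \emph{Model R}, $M$ is a real $N\times N$ matrix with independent admissible rows. We write $A=\E M$, and $C_i$ for the covariance matrix of row $i$. Let $M_1,M_2,\dots$ be independent copies of $M$, and put $P_t=M_t\cdots M_1$. The Lyapunov exponents are the almost sure limits
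\[ \lambda_k=\lim_{t\to\infty}\frac1t\log s_k(P_t)\in[-\infty,\infty),\qquad k=1,\dots,N, \]
where $s_1\ge\dots\ge s_N$ are the singular values. We do not assume that $M$ is invertible.

\emph{Model W} is the network process proposed in \cite[Section 1.5]{CV}, in the following form. Let $W=(w_{ij})$ be a stochastic matrix with rows $w_1,\dots,w_N$. Let $\alpha>0$ and $\beta_i\in[0,1)$, and put $\rho_i=\alpha(1-\beta_i)^2$. Individual $i$ holds an opinion $X_i\in\R^d$, a row vector, and observes the local mean and covariance
\[ \mu_i=\sum_j w_{ij}X_j,\qquad \mathrm{Cov}_i=\sum_j w_{ij}(X_j-\mu_i)^T(X_j-\mu_i). \]
At each step the individuals independently draw new Gaussian opinions, with mean $\beta_iX_i+(1-\beta_i)\mu_i$ and covariance $\rho_i\,\mathrm{Cov}_i$. The choice $w_{ij}=1/N$, $\beta_i=\beta$ gives Model A of \cite{CV}.

The $N\times d$ matrix of opinions can be realised as $X(t)=P_tX(0)$, where row $i$ of $M$ is
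\[ \beta_ie_i+(1-\beta_i)w_i+\sqrt{\rho_i}\sum_j\sqrt{w_{ij}}\,g_{ij}(e_j-w_i) \]
and the $g_{ij}$ are independent standard normal variables. So Model W is an instance of Model R, with $C_i=\rho_i(\diag(w_i)-w_i^Tw_i)$.

\subsection{Results about the matrix model (Model R)}

We encode the spectrum in the function
\[ \cL(r)=\frac1N\sum_{k=1}^N\log\max\big(e^{2\lambda_k},r^2\big),\qquad r>0. \]
It is convex in $\log r^2$, and its right derivative in that variable is the proportion of exponents that are at most $\log r$.

Write $z=re^{\mathrm i\theta}$, let $\langle\,\cdot\,\rangle$ denote the average over $\theta\in[0,2\pi]$, and put $D_x=\diag(x)$. Define
\begin{equation}\label{E: formula}
\cF(r)=\frac1N\sup_{q\in[0,\infty)^N}\ \inf_{x\in(0,\infty)^N}\bigg\{\Big\langle\log\det\Big[(A-z)^*D_x(A-z)+\sum_{i}q_ix_iC_i\Big]\Big\rangle-\sum_{i}(\log x_i+q_i)\bigg\}.
\end{equation}
The expression in braces is concave in $q$ and convex in $\log x$. It involves only the means and covariances. Finally, for $0<\delta\le e^{-3}$ set
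\[ \eps(\delta)=\frac{(\log\log(1/\delta))^2}{\log(1/\delta)}. \]

\begin{theorem}[The Lyapunov spectrum]\label{t1}
In Model R, suppose that $K>0$ and $0<\delta\le e^{-3}$ satisfy
\[ \E\|M\|_{\HS}^2\le NK^2\qquad\text{and}\qquad \|C_i\|\le\delta K^2\quad\text{for all }i. \]
Then for every $r>0$,
\[ |\cL(r)-\cF(r)|\le c\,\eps(\delta)\log(e+K/r). \]
\end{theorem}

\begin{remark}\label{R: convergence}
Consider any sequence of ensembles with $\Gamma,K$ fixed, $\delta\to0$, and $\cF\to f$ pointwise. By convexity, the proportion of exponents that are at most $\log r$ converges to $\frac r2f'(r)$ wherever $f$ is differentiable. No relation between $\delta$ and $N$ is required. For independent entries, $\|C_i\|$ is simply the largest variance in row $i$, so band matrices of arbitrarily slowly growing width are included.
\end{remark}

\begin{remark}
In Section \ref{SS: examples} we show that $\eps(\delta)$ cannot be replaced by $o(1/\log(1/\delta))$. We also show that neither the density assumption nor the independence of the rows can be dropped.
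\end{remark}

In several cases the formula simplifies. For $\beta\ge0$ and $\rho>0$ let
\[ f_{\beta,\rho}(r)=\max_{q\ge0}\big\{\langle\log(|\beta-z|^2+\rho q)\rangle-q\big\}. \]
By Lemma \ref{L: explicit}, the corresponding distribution function of $e^{\lambda}$ is
\begin{equation}\label{E: H}
\frac r2f_{\beta,\rho}'(r)=\frac12+\frac{2r^2-\sqrt{\rho^2+4\beta^2r^2}}{2\rho}\qquad\text{for }|r^2-\beta^2|\le\rho.
\end{equation}
For $\beta=0$ this equals $r^2/\rho$, which is the triangle law.

\begin{corollary}\label{C: cases}
Under the assumptions of Theorem \ref{t1}, the following hold.
\begin{enumerate}
\item[(a)] If $C_i=\sigma^2I/N$ for all $i$, with $\sigma>0$ and $A$ arbitrary, then
\[ \cF(r)=\max_{\eta\ge0}\Big\{\frac1N\big\langle\log\det\big[(A-z)^*(A-z)+\eta\big]\big\rangle-\frac{\eta}{\sigma^2}\Big\}. \]
\item[(b)] If $A$ is $\beta$ times an orthogonal matrix, $\tr C_i=\rho$ for all $i$, and $\sum_iC_i=\rho I$, then $\cF=f_{\beta,\rho}$.
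\item[(c)] If $A=0$ and $\zeta_1,\dots,\zeta_N$ are the eigenvalues of a single factor $M$, then
\[ \Big|\cL(r)-\frac1N\sum_k\E\log\max(|\zeta_k|^2,r^2)\Big|\le c\,\eps(\delta)\log(e+K/r). \]
\end{enumerate}
\end{corollary}

Part (b) extends the theorem of Isopi and Newman, under the same assumptions on the entry laws, to every doubly stochastic variance profile with small entries. Part (c) says that the match between the triangle law and the circular law persists for all centred ensembles of Model R. It fails when there is a mean. For $\beta I$ plus a Ginibre matrix, the eigenvalues reach modulus $\beta+\sqrt\rho$, whereas the law \eqref{E: H} ends at $\sqrt{\beta^2+\rho}$.

\subsection{Results about the network model (Model W)}

Theorem \ref{t1} applies to Model W with $K^2=1+\alpha$ whenever all $w_{ij}\le\delta$. The network may be directed and irregular, and the $\beta_i$ may differ. For symmetric weights and a common $\beta$ we can say more. This case includes equal weights on any connected non-bipartite regular graph.

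Since $M\1=\1$, disagreement is governed by the action of $P_t$ on $\R^N/\R\1$. We denote the exponents of this action by $\lambda_1^\circ\ge\dots\ge\lambda_{N-1}^\circ$.

\begin{theorem}[Universal phase transition]\label{t2}
Fix $\alpha>0$ and $\beta\in[0,1)$, and let $\rho=\alpha(1-\beta)^2$. Consider Model W with all $\beta_i=\beta$, along any sequence of symmetric, irreducible, aperiodic matrices $W$ with $\max_{i,j}w_{ij}\to0$.
\begin{enumerate}
\item[(i)] If $k/N\to u\in(0,1)$, then
\[ e^{2\lambda_k^\circ}\to\frac12\Big[\beta^2+(1-2u)\rho+\sqrt{(\beta^2+\rho)^2-4u\beta^2\rho}\,\Big]. \]
\item[(ii)] If $\alpha<\frac{1+\beta}{1-\beta}$, then for all but finitely many of the networks $\lambda_1^\circ<0$, and from every initial state the opinions converge almost surely to a common limit.
\item[(iii)] If $\alpha>\frac{1+\beta}{1-\beta}$, then $\lambda_1^\circ\to\frac12\log(\beta^2+\rho)>0$. For Lebesgue-almost every initial state, the diameter of the set of opinions almost surely grows at exponential rate $\lambda_1^\circ$.
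\end{enumerate}
\end{theorem}

\begin{remark}
The value $\frac{1+\beta}{1-\beta}$ is the large-$N$ threshold found in \cite{CV} for the complete graph. Theorem \ref{t2} needs no expansion, and $N$ may be arbitrarily large compared with the degree. As a consistency check, the limit of $\lambda^\circ_k$ in (i) has slope $-\rho(\rho+2\beta^2)/(2(\rho+\beta^2)^2)$ at $u=0$. This agrees with the asymptotics of the first gap in \cite[Theorem 3]{CV}.
\end{remark}

\subsection{The determinant estimate and comparison with earlier methods}

Let $Y$ be an $n\times n$ matrix with independent admissible rows $y_i=a_i+\xi_iB_i$ and covariances $C_i$. Put $Z(Y)=\E|\det Y|^2$ and
\[ F(Y)=\sup_{q\in[0,\infty)^n}\ \inf_{x\in(0,\infty)^n}\Big\{\log\det\sum_ix_i(a_i^*a_i+q_iC_i)-\sum_i(\log x_i+q_i)\Big\}. \]

\begin{theorem}\label{t3}
Suppose that $\E\|Y\|_{\HS}^2\le n$, that $\|C_i\|\le\delta\le e^{-3}$ for all $i$, and that $F=F(Y)>-\infty$. Then $F\le0$, and both $\E\log|\det Y|^2$ and $\log Z(Y)$ lie within $c\,\eps(\delta)(n+|F|)$ of $F$.
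\end{theorem}

The closest earlier result is due to Han and Song \cite{HS}. They compare a log-determinant with the logarithm of its second moment, for independent entries with an arbitrary variance profile and a diagonal mean, and they deduce the inhomogeneous circular law. Their assumptions on the entry law are weaker than ours, and their proof uses a fourth-moment expansion and permanents. We need a non-diagonal mean, since $A$ enters our matrix alongside a shift in time, and we need dependence within rows. We therefore use different arguments for both halves of the comparison.

Several ingredients have known sources.
\begin{itemize}
\item Barvinok \cite{Barvinok} showed that a Gaussian determinant estimates a mixed discriminant with a bounded loss per row. We make this loss small by choosing the order of the rows adaptively.
\item The inequality $F\le\log Z$ is an instance of Gurvits's capacity method \cite{Gurvits}. Related sup--inf expressions appear in the work of Anari and Oveis Gharan \cite{AO}. For the reverse inequality we first amplify one direction of each covariance matrix.
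\item Regularised log-determinants with a mean and a variance profile were evaluated by Hachem, Loubaton and Najim \cite{HLN}.
\item Relating transfer matrices to cyclic block determinants through Jensen's formula is a known device; see Molinari \cite{Molinari}. Han \cite{Han} uses cyclic determinants and transfer products to study band matrices.
\end{itemize}

\subsection{Possible extensions and open problems}

\begin{itemize}
\item Theorem \ref{t1} does not see a set of $o(N)$ exponents. If $\|\E M^TM\|$ is bounded, does the Legendre transform of $\cF$ give $\lambda_1+\dots+\lambda_k$ with error $o(k)$, uniformly in $k$ and $N$?
\item Find the order of the gap $\lambda_1^\circ-\lambda_2^\circ$ on a given network. Our estimates are too coarse for this.
\item Find the right formula when the rows are dependent, for instance when the noise is a symmetric matrix.
\end{itemize}

\section{Analysis of determinants}

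In this section the hypotheses of Theorem \ref{t3} are in force. We write $\ell=\log(1/\delta)\ge3$, $Z=Z(Y)$ and $H_i=\E\,y_i^*y_i=a_i^*a_i+C_i$. Thus $\sum_i\tr H_i\le n$.

\subsection{Brief review of mixed discriminants}

For Hermitian $n\times n$ matrices $G_1,\dots,G_n$, the mixed discriminant $\D(G_1,\dots,G_n)$ is the coefficient of $w_1\cdots w_n$ in $\det\sum_iw_iG_i$. It is linear in each argument, and $\D(y_1^*y_1,\dots,y_n^*y_n)=|\det Y|^2$. Writing positive semidefinite matrices as sums of rank one matrices and using Hadamard's inequality, we get
\begin{equation}\label{E: Hadamard}
0\le\D(G_1,\dots,G_n)\le\prod_i\tr G_i\qquad\text{when all }G_i\succeq0.
\end{equation}
In particular $\D$ is monotone on such tuples, and $Z=\D(H_1,\dots,H_n)\le1$.

For any number of matrices $G_j\succeq0$, each coefficient of the polynomial $\det\sum_jw_jG_j$ is a positive multiple of a mixed discriminant, and so is non-negative. Hence the logarithm of this polynomial is convex in $\log w$. It is also concave in $w$, by the concavity of $\log\det$.

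\subsection{Exposing the rows}

\begin{lemma}\label{L: one row}
Let $y=a+\xi B$ be admissible and let $Q\succeq0$. Suppose that $U=yQy^*$ has mean $1$, and put $\epsilon=\|BQB^T\|$. Then $\epsilon\le1$, and for $0<s\le1/2$,
\[ \E\log U\ge-c\big(\epsilon\log(1/s)+s^{1/8}\big). \]
\end{lemma}

\begin{proof}
Put $S=BQB^T$. We have $aQa^*+\tr S=1$, so $\epsilon\le1$. Write
\[ U=aQa^*+2\,\mathrm{Re}(\xi BQa^*)+\xi S\xi^T. \]
Here $|BQa^*|^2\le\epsilon\,aQa^*\le\epsilon$ and $\|S\|_{\HS}^2\le\epsilon\tr S\le\epsilon$. The fourth moment bound therefore gives $\Var U\le c\epsilon$.

Next we show that $\E U^{-1/4}\le c$. By diagonalising $Q$, we express $U$ as a convex combination of variables $|a_0+\xi b|^2$, where $a_0$ is a scalar, $b$ is a complex column vector and $|a_0|^2+|b|^2=1$. By convexity it suffices to treat one of these.

We use the following fact \cite[Theorem 1.2]{RV}: if independent variables have densities at most $\Gamma$, then any real linear combination of them with a unit coefficient vector has density at most $\sqrt2\,\Gamma$. Applied to the real or the imaginary part, it gives $\P(|a_0+\xi b|\le u)\le4\Gamma u/|b|$. This is at most $4\Gamma u^{2/3}$ if $|b|\ge u^{1/3}$. If $|b|<u^{1/3}$ and $u\le1/8$, then $|a_0|-u\ge1/2$, and Chebyshev's inequality bounds the same probability by $4u^{2/3}$. Hence $\E|a_0+\xi b|^{-1/2}\le c$.

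Finally, by considering separately $u\ge1/2$, $s\le u<1/2$ and $u<s$, one checks that
\[ u-1-\log u\le4\log(1/s)(u-1)^2+8s^{1/8}u^{-1/4}\qquad\text{for all }u>0. \]
Put $u=U$ and take expectations.
\end{proof}

\begin{proposition}\label{P: quenched}
If $Z>0$, then $0\le\log Z-\E\log|\det Y|^2\le c\,\eps(\delta)(n+|\log Z|)$.
\end{proposition}

\begin{proof}
The first inequality is Jensen's. For the second, we reveal the rows one at a time, choosing each row as a function of those already seen. The rows not yet revealed remain independent, with their original laws.

Let $E$ be the revealed set, and let $Z_E$ be the conditional expectation of $|\det Y|^2$. It is the mixed discriminant with arguments $y_j^*y_j$ for $j\in E$ and $H_i$ for $i\notin E$. For $i\notin E$ we have
\[ Z_{E\cup\{i\}}=Z_E\;y_iQ_iy_i^*, \]
where $Q_i\succeq0$ depends on the revealed rows and the last factor has conditional mean $1$. Put $\epsilon_i=\|B_iQ_iB_i^T\|$. We always reveal a row for which $\epsilon_i$ is smallest. Lemma \ref{L: one row} with $s=1/2$ shows that at every stage $Z_E>0$ almost surely and
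\begin{equation}\label{E: crude}
\E\log Z_E\ge\log Z-cn.
\end{equation}

We now show that the $\epsilon_i$ cannot all be large. For $i\notin E$ choose a unit row vector $e$ such that $b_i=eB_i$ satisfies $b_iQ_ib_i^*=\epsilon_i$. Then $b_i^*b_i\preceq C_i$ and $|b_i|^2\le\delta$. Split each $H_i$, $i\notin E$, into $b_i^*b_i$ and $H_i-b_i^*b_i\succeq0$. Multilinearity gives
\[ Z_E=\sum_{T\subseteq E^c}Z^T,\qquad Z^T\ge0,\qquad\sum_{T\ni i}Z^T=\epsilon_iZ_E, \]
where $T$ is the set of indices at which $b_i^*b_i$ is chosen.

Multiply each $b_i^*b_i$ by $1/\delta$. This replaces $Z_E$ by $\sum_T\delta^{-|T|}Z^T$, and increases the trace of each $H_i$ by at most $1$. By Jensen's inequality and \eqref{E: Hadamard},
\[ \log Z_E+\ell\sum_{i\notin E}\epsilon_i\le\log\sum_T\delta^{-|T|}Z^T\le\sum_{j\in E}\log|y_j|^2+\sum_{i\notin E}\log(1+\tr H_i)\le\|Y\|_{\HS}^2+n. \]
Take expectations and use \eqref{E: crude}. When $m$ rows remain, the chosen row satisfies
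\[ \E\epsilon_i\le\min(1,\Lambda/m),\qquad\text{where }\Lambda=c(n+|\log Z|)/\ell. \]
The sum of these bounds over $m=1,\dots,n$ is at most $n/\ell+\Lambda(1+\log\ell)$. Apply Lemma \ref{L: one row} at each stage with $s=\ell^{-8}$. The total expected decrease of $\log Z_E$ is at most
\[ c\log\ell\,\big(n/\ell+\Lambda(1+\log\ell)\big)+cn/\ell, \]
which is the required bound.
\end{proof}

\subsection{Evaluating the second moment}

A real polynomial is \emph{stable} if it has no zero at which all the variables lie in the open upper half-plane. We use two standard facts \cite[Section 2]{Wagner}. If $R$ is Hermitian and the $G_j$ are positive semidefinite, then $\det(R+\sum_jw_jG_j)$ is stable or zero. The class of polynomials that are stable or zero is preserved by differentiating in a variable, and by giving a variable a real value.

Suppose that $Z>0$. For $0\le i\le n$ define
\[ V_i(R)=\partial_{w_{i+1}}\cdots\partial_{w_n}\det\Big(R+\sum_{j>i}w_jH_j\Big)\Big|_{w=0}=\frac1{i!}\,\D(R,\dots,R,H_{i+1},\dots,H_n). \]
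Then $V_0(R)=Z$ and $V_n(R)=\det R$, while $V_{i-1}(R)$ is the derivative of $V_i$ at $R$ in the direction $H_i$. By monotonicity of $\D$, we have $V_i(R)>0$ whenever $R\succ0$. The next lemma does not use the bounds on $\tr H_i$ or $\|C_i\|$.

\begin{lemma}\label{L: stable}
Let $R\succ0$ and $1\le i\le n$, and put $p(x,v)=V_i(R+x\,a_i^*a_i+vC_i)$.
\begin{enumerate}
\item[(a)] For every $q\ge0$, we have $\inf_{x>0}p(x,qx)/x\le e^qV_{i-1}(R)$.
\item[(b)] If $b>0$ and $C_i\preceq bR$, then $V_{i-1}(R)\le(1+b)^2\max\{p(1,0),\,e^{-1}p(1,1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts fix $b>0$ with $C_i\preceq bR$. The polynomial $p$ is stable and has non-negative coefficients. It is affine in $x$, because $a_i^*a_i$ has rank at most one. Divide $p$ and $V_{i-1}(R)$ by $p(0,0)>0$, and write
\[ p(x,v)=p_0(v)\big(1+xh(v)\big). \]
The polynomial $p_0$ has only real roots. It is positive for $v>-1/b$, since there $R+vC_i\succ0$. Thus $p_0(v)=\prod_j(1+b_jv)$ with $0<b_j\le b$.

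Stability implies that $\mathrm{Im}\,h\le0$ on the upper half-plane, for otherwise $x=-1/h(v)$ would give a forbidden zero. A real rational function with this property, whose poles are roots of $p_0$, has the form
\[ h(v)=\gamma-\gamma'v+\sum_j\frac{\gamma_j}{1+b_jv},\qquad\gamma',\gamma_j\ge0. \]
Since $h\ge0$ on $[0,\infty)$, we have $\gamma'=0$ and $\gamma\ge0$. It follows that
\[ \frac{h(0)}{1+bv}\le h(v)\le h(0)\qquad\text{for }v\ge0. \]
Put $\tau=\sum_jb_j$. Then $V_{i-1}(R)=(\partial_x+\partial_v)p(0,0)=\tau+h(0)$.

For (a), we have $p(x,qx)/x\le e^{q\tau x}(1/x+h(0))$. Take $x=1/\tau$, or let $x\to\infty$ if $\tau=0$.

For (b), if $\tau\le1$ then $\tau+h(0)\le p(1,0)$. If $\tau>1$, we use $\log(1+b_j)\ge b_j/(1+b)$ and $e^u\ge eu$ to get
\[ p(1,1)\ge e^{\tau/(1+b)}\,\frac{1+h(0)}{1+b}\ge\frac{e\tau(1+h(0))}{(1+b)^2}\ge\frac{e(\tau+h(0))}{(1+b)^2}.\qedhere \]
\end{proof}

\begin{proposition}\label{P: annealed}
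We have
\[ F\le\log Z\le F+\frac{3n+(n+|F|)\log(1+\ell^2)}{\ell}. \]
\end{proposition}

\begin{proof}
\emph{The lower bound.} First suppose that $Z>0$. Fix $q$ and $\gamma>0$, and let $R_0=I$. By Lemma \ref{L: stable}(a) we can choose $x_1,\dots,x_n$ in turn so that the matrices $R_i=R_{i-1}+x_i(a_i^*a_i+q_iC_i)$ satisfy
\[ V_i(R_i)\le x_ie^{q_i+\gamma}V_{i-1}(R_{i-1}). \]
Multiplying these inequalities gives
\[ \det\sum_ix_i(a_i^*a_i+q_iC_i)\le\det R_n\le Z\prod_ix_ie^{q_i+\gamma}. \]
Hence $F\le\log Z$. In general, apply this with $C_i+\gamma I$ in place of $C_i$, which makes $Z$ positive and does not decrease $F$, and let $\gamma\downarrow0$. In particular $Z>0$ and $F\le0$.

\emph{An amplified problem.} Lemma \ref{L: stable}(b) is useful only when $b$ is small. To arrange this, we modify the variational problem so that it amplifies the largest direction of each $C_i$.

Let $\mathcal K$ be the convex cone of tuples $(q_i,\Delta_i)_{i\le n}$ with $\Delta_i\succeq0$ and $\tr\Delta_i\le q_i$. Put $G_i=B_i^T\Delta_iB_i$, so that $G_i\preceq q_iC_i$ and $\tr G_i\le\delta q_i$. For $L\ge1$ define
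\begin{align*}
R&=\sum_ix_i\big(a_i^*a_i+q_iC_i+(L-1)G_i\big),\\
\Phi_L(x;q,\Delta)&=\log\det R-\sum_i(\log x_i+q_i),\qquad F_L=\sup_{\mathcal K}\,\inf_x\Phi_L.
\end{align*}
Clearly $F_L\ge F_1=F$.

Since $q_iC_i-G_i\succeq0$, the determinant of $R$ is a polynomial in $(x,L)$ with non-negative coefficients. So $\Phi_L$ is jointly convex in $(\log x,\log L)$, and $F_L$ is convex in $\log L$.

For $L=1/\delta$, choose $1/x_i=(1+\tr H_i)\max(1,q_i)$. Then $\tr R\le n$, so $\det R\le1$ and
\[ \Phi_L\le\sum_i\log(1+\tr H_i)\le n. \]
Thus $F_{1/\delta}\le n$. From now on take $L=1+\ell^2$, which is at most $1/\delta$. Convexity gives
\begin{equation}\label{E: amplification}
F_L\le F+\frac{\log L}{\ell}(n+|F|).
\end{equation}

\emph{Choice of scaling.} The function $\Phi_L$ is concave on $\mathcal K$. Multiplying $(q,\Delta)$ by $s\ge1$ multiplies $\det R$ by at most $s^n$. Therefore, for each $x$, the supremum over $\mathcal K$ is attained on the compact convex set where $\sum_iq_i\le n$. Sion's minimax theorem \cite{Sion}, applied to $\exp\Phi_L$ on this set, shows that for any $\gamma>0$ there is an $x$ with
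\[ \max_{\mathcal K}\Phi_L(x;\cdot)\le F_L+\gamma. \]
Fix this $x$ and a maximiser $(q,\Delta)$. The maximum is at least $F>-\infty$, so the corresponding matrix $R$ is positive definite.

The derivative of $\Phi_L$ at the maximiser is non-positive in every direction in $\mathcal K$, and it vanishes in the radial direction. These two facts read
\begin{gather}
x_i\tr(R^{-1}C_i)+\ell^2x_i\|B_iR^{-1}B_i^T\|\le1\quad\text{for all }i,\label{E: KKT1}\\
\sum_ix_i\,a_iR^{-1}a_i^*=n-\sum_iq_i.\label{E: KKT2}
\end{gather}
In particular $x_iC_i\preceq R/\ell^2$ for every $i$.

\emph{The upper bound.} Multiply row $i$ by $\sqrt{x_i}$, which multiplies $Z$ by $\prod_ix_i$. Starting from $R_0=R/\ell$, apply Lemma \ref{L: stable}(b) to the rescaled rows in turn, with $b=1/\ell$. This produces $q_1',\dots,q_n'\in\{0,1\}$ such that
\[ Z\prod_ix_i\le(1+1/\ell)^{2n}e^{-\sum_iq_i'}\det R',\qquad R'=\frac R\ell+\sum_ix_i(a_i^*a_i+q_i'C_i). \]
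By the concavity of $\log\det$, followed by \eqref{E: KKT1} and \eqref{E: KKT2},
\[ \log\det R'\le\log\det R+\tr(R^{-1}R')-n\le\log\det R+\frac n\ell-\sum_iq_i+\sum_iq_i'. \]
Hence $\log Z\le\Phi_L(x;q,\Delta)+3n/\ell\le F_L+\gamma+3n/\ell$. Let $\gamma\downarrow0$ and use \eqref{E: amplification}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{P: annealed} we have $F\le\log Z\le0$, so $|\log Z|\le|F|$. Now combine Propositions \ref{P: quenched} and \ref{P: annealed}.
\end{proof}

\section{Analysis of Model R}

\subsection{Reduction to a cyclic determinant}

Fix $r>0$. For $t\ge2$ put $n=Nt$ and consider
\[ Y_\theta=\begin{pmatrix}M_1&-zI&&\\&M_2&\ddots&\\&&\ddots&-zI\\-zI&&&M_t\end{pmatrix}. \]
Its rows are independent and admissible. Block elimination gives
\begin{equation}\label{E: duality}
|\det Y_\theta|=|\det(P_t-z^tI)|=\Big|\sum_{k=0}^N(-z^t)^{N-k}\tr\big({\textstyle\bigwedge^k}P_t\big)\Big|.
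\end{equation}

\begin{lemma}\label{L: circulant}
We have $\log r^2\le\cF(r)<\infty$, and $\big\langle|F(Y_\theta)/n-\cF(r)|\big\rangle\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Taking $q=0$ in \eqref{E: formula} and using Jensen's formula gives
\[ N\cF(r)\ge\langle\log|\det(A-z)|^2\rangle\ge N\log r^2. \]

The variational problem for $F(Y_\theta)$ is invariant under cyclic shifts of time. By concavity we may restrict the supremum to those $q$ that are constant in time. For such $q$, convexity in $\log x$ lets us restrict the infimum in the same way. The matrix in the determinant is then block circulant.

Let $\Pi(x,q;\theta)$ denote the determinant in \eqref{E: formula}. The discrete Fourier transform gives
\[ \frac{F(Y_\theta)}t=\sup_q\inf_x\Big\{\frac1t\sum_{j=0}^{t-1}\log\Pi(x,q;\theta+2\pi j/t)-\sum_i(\log x_i+q_i)\Big\}, \]
where now $q,x\in\R^N$. This is finite for almost every $\theta$: it is bounded below by its value at $q=0$, and above because $F\le\log Z$.

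We must replace the Riemann sum by an integral, uniformly in $(x,q)$. As a polynomial in $(x,q)$, $\Pi$ has finitely many coefficients $\pi_\nu(\theta)$ that are not identically zero. Each is a non-negative trigonometric polynomial, so $\log\pi_\nu$ is integrable. For almost all $\theta,\theta'$ and all $(x,q)$,
\[ |\log\Pi(x,q;\theta)-\log\Pi(x,q;\theta')|\le\sum_\nu|\log\pi_\nu(\theta)-\log\pi_\nu(\theta')|. \]
The integral $\langle\log\Pi\rangle$ is the average of the Riemann sums based at $\theta+h$ over $0\le h\le2\pi/t$. Therefore $\cF(r)$ is finite and
\[ \Big\langle\Big|\frac{F(Y_\theta)}t-N\cF(r)\Big|\Big\rangle\le\sum_\nu\sup_{0\le h\le2\pi/t}\big\langle|\log\pi_\nu(\cdot+h)-\log\pi_\nu|\big\rangle. \]
The right side tends to zero by the continuity of translation in $L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}[Proof of Theorem \ref{t1}]
By scaling we may take $K=1$. The matrix $Y_\theta/\sqrt{1+r^2}$ satisfies the hypotheses of Theorem \ref{t3} for almost every $\theta$. Its value of $|F|/n$ is $\log(1+r^2)-F(Y_\theta)/n$. By Lemma \ref{L: circulant}, the average of this quantity converges to a limit that is at most $\log(1+r^{-2})$. So, with $\mathcal E=c\,\eps(\delta)\log(e+1/r)$,
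\begin{align}
\liminf_{t\to\infty}\frac1n\big\langle\E\log|\det Y_\theta|^2\big\rangle&\ge\cF(r)-\mathcal E,\label{E: lower}\\
\limsup_{t\to\infty}\frac1n\big\langle\log Z(Y_\theta)\big\rangle&\le\cF(r)+\mathcal E.\label{E: upper}
\end{align}
Put $\Lambda_k=\lambda_1+\dots+\lambda_k$, with $\Lambda_0=0$. Then
\[ N\cL(r)=\max_{0\le k\le N}\big[2\Lambda_k+(N-k)\log r^2\big]. \]

For the lower bound on $\cL$, let $\Xi_t=\max_kr^{t(N-k)}\|\bigwedge^kP_t\|$. This sequence is submultiplicative, so Kingman's theorem gives $\frac1t\E\log\Xi_t^2\to N\cL(r)$. By \eqref{E: duality} we have $|\det Y_\theta|\le2^N\Xi_t$. Hence \eqref{E: lower} implies $\cL(r)\ge\cF(r)-\mathcal E$.

For the upper bound, let $T_k=\E[\bigwedge^kM\otimes\bigwedge^kM]$. This is finite because the minors of $M$ are linear in each of its independent rows. Write $\spr$ for the spectral radius. Since $\E\|\bigwedge^kP_t\|_{\HS}^2$ is a fixed linear functional of $T_k^t$, Jensen's inequality gives $2\Lambda_k\le\log\spr(T_k)$.

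By \eqref{E: duality} and Parseval's identity,
\[ \langle Z(Y_\theta)\rangle=\sum_kr^{2t(N-k)}\,\E\big(\tr{\textstyle\bigwedge^k}P_t\big)^2=\sum_kr^{2t(N-k)}\tr T_k^t, \]
and every term is non-negative. Any square matrix $T$ satisfies $\limsup_t|\tr T^t|^{1/t}=\spr(T)$. Consequently
\begin{equation}\label{E: annealed bound}
N\cL(r)\le\limsup_{t\to\infty}\frac1t\log\langle Z(Y_\theta)\rangle.
\end{equation}
Finally, $Z(Y_\theta)$ is a non-negative trigonometric polynomial of degree at most $N$ in $t\theta$. By the Fej\'er--Riesz theorem it equals $|p(e^{\mathrm it\theta})|^2$ for some polynomial $p$ of degree at most $N$. Factorising $p$ and using Jensen's formula gives
\[ \max_\theta Z(Y_\theta)\le4^N\exp\langle\log Z(Y_\theta)\rangle. \]
Together with \eqref{E: upper} and \eqref{E: annealed bound}, this yields $\cL(r)\le\cF(r)+\mathcal E$.
\end{proof}

\subsection{Proof of Corollary \ref{C: cases}}

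\begin{proof}[Proof of Corollary \ref{C: cases}]
Write $\bar q=\frac1N\sum_iq_i$ and $R_\eta=(A-z)^*(A-z)+\eta$. Suppose that $\sum_iq_iC_i=\eta I$ with $\eta>0$. At $x=\1$, the derivative in $x_i$ of the expression in braces in \eqref{E: formula} is
\begin{equation}\label{E: gradient}
q_i\tr\big(C_i\langle R_\eta^{-1}\rangle\big)-\eta\big\langle[(A-z)(A-z)^*+\eta]^{-1}\big\rangle_{ii}.
\end{equation}
If this vanishes for all $i$, then $x=\1$ is a minimiser, by convexity in $\log x$. For $q=0$ the expression does not depend on $x$.

(a) Taking $x=\1$ and $\eta=\sigma^2\bar q$ gives the upper bound on $\cF$. For the lower bound, let $\eta$ attain the maximum. If $\eta=0$, take $q=0$. Otherwise $\frac{\sigma^2}N\tr\langle R_\eta^{-1}\rangle=1$, and we take
\[ q_i=\eta\big\langle[(A-z)(A-z)^*+\eta]^{-1}\big\rangle_{ii}. \]
Then $\sigma^2\bar q=\eta$ and \eqref{E: gradient} vanishes.

(b) The matrix $A$ is normal, with all eigenvalues of modulus $\beta$. So $\langle R_\eta^{-1}\rangle$ is a multiple of $I$, and $\langle\log\det R_\eta\rangle=N\langle\log(|\beta-z|^2+\eta)\rangle$. For constant $q>0$ we have $\eta=\rho q$, and \eqref{E: gradient} vanishes. This gives $\cF\ge f_{\beta,\rho}$.

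For the converse take $x=\1$ and any $q\ne0$, and bound $\log\det$ by its tangent at $R_{\rho\bar q}$. The linear term averages to zero, because $\sum_iq_iC_i-\rho\bar qI$ has trace zero.

(c) Take $K=1$. When $A=0$ we have $F(M-z)=N\cF(r)$ for every $\theta$. Apply Theorem \ref{t3} to $(M-z)/\sqrt{1+r^2}$, average over $\theta$ by Jensen's formula, and compare with Theorem \ref{t1}.
\end{proof}

\section{Analysis of Model W}

We work in the setting of Theorem \ref{t2}, with $\delta=\max_{i,j}w_{ij}$. All limits are taken along the sequence of networks. Here $A=\beta I+(1-\beta)W$ and $N\ge1/\delta\to\infty$.

\subsection{Evaluating the variational formula}

\begin{lemma}\label{L: network}
For every $r>0$, we have $\cF(r)\to f_{\beta,\rho}(r)$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Take $x=\1$. We have $\sum_iq_iC_i\preceq\rho\diag(Wq)$, and each column of $A-z$ has length at most $|\beta-z|+\sqrt\delta$. The inequalities of Hadamard and Jensen give
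\begin{align*}
\cF(r)&\le\max_{\bar q\ge0}\Big\{\big\langle\log\big((|\beta-z|+\sqrt\delta)^2+\rho\bar q\big)\big\rangle-\bar q\Big\}\\
&\le f_{\beta,\rho}(r)+2\big\langle\log(1+\sqrt\delta/|\beta-z|)\big\rangle.
\end{align*}
The last term tends to zero.

\emph{Lower bound.} Give all the $q_i$ a common value $q\ge0$, and let $x$ be arbitrary. Put
\[ J=(A-z)^*D_x(A-z),\qquad D=\diag(Wx),\qquad T=WD_xW. \]
Then $S:=q\sum_ix_iC_i=q\rho(D-T)$. The squares of the eigenvalues of $W$ sum to at most $N\delta$. So Jensen's formula gives
\[ \langle\log\det J\rangle-\sum_i\log x_i=\langle\log|\det(A-z)|^2\rangle=N\big(\langle\log|\beta-z|^2\rangle+o(1)\big). \]
It is therefore enough to show that, for each non-real $z$ and each $q>0$,
\begin{equation}\label{E: gain}
\liminf\ \inf_x\frac1N\log\det(I+J^{-1}S)\ge\log\Big(1+\frac{q\rho}{|\beta-z|^2}\Big).
\end{equation}
Indeed, the logarithms on the left are non-negative, so Fatou's lemma allows us to average \eqref{E: gain} over $\theta$. We then maximise over $q$.

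Let $\kappa=\delta^{1/4}$. Since $\tr(D^{-1}T)\le N\delta$, we have $T\preceq\kappa^2D$ on a subspace of codimension $m\le N\sqrt\delta$. As quadratic forms on this subspace,
\begin{align*}
J&\preceq(1+\kappa)|\beta-z|^2D_x+(1+1/\kappa)T\preceq(1+\kappa)\big(|\beta-z|^2D_x+\kappa D\big),\\
S&\succeq q\rho(1-\kappa^2)D.
\end{align*}
Define
\[ g_\kappa(s)=\log\Big(1+\frac{q\rho(1-\kappa)s}{|\beta-z|^2+\kappa s}\Big),\qquad s\ge0. \]
This function is concave and increasing, with values between $0$ and $\log(1+q\rho/\kappa)$. The Courant--Fischer theorem gives
\[ \log\det(I+J^{-1}S)\ge\sum_jg_\kappa\big((Wx)_j/x_j\big)-m\log(1+q\rho/\kappa), \]
and the last term is $o(N)$. By concavity and the symmetry of $W$,
\[ \sum_jg_\kappa\big((Wx)_j/x_j\big)\ge\sum_{i,j}w_{ij}\,g_\kappa(x_i/x_j)\ge\frac N2\inf_{s\ge1}\big[g_\kappa(s)+g_\kappa(1/s)\big]. \]

The function $g_0$ satisfies $g_0(s)+g_0(1/s)\ge2g_0(1)$, and $g_\kappa\to g_0$ locally uniformly. Choose $s_0$ with $g_0(s_0)>2g_0(1)$. We use uniform convergence for $1\le s\le s_0$, and the bound $g_\kappa(s)\ge g_\kappa(s_0)$ for $s>s_0$. This shows that the infimum is at least $2g_0(1)-o(1)$, which proves \eqref{E: gain}.
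\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t2}]
By Theorem \ref{t1}, Lemma \ref{L: network} and Remark \ref{R: convergence}, the empirical distribution of the numbers $e^{\lambda_k}$ converges to the law \eqref{E: H}. Its quantiles are unique, and are computed in Lemma \ref{L: explicit}. The singular values of the action on $\R^N/\R\1$ are those of $(I-\frac1N\1\1^T)P_t$, with one zero removed. By interlacing, $\lambda_{k+1}\le\lambda_k^\circ\le\lambda_k$. This proves (i).

For the other parts we need an upper bound on $\lambda_1^\circ$. Fix $\Theta\ge1$ with $\Theta>\beta^2+\rho$, and put
\[ g(s)=\frac{1-s^2}{\Theta-(\beta+(1-\beta)s)^2}\quad\text{for }|s|<1,\qquad g(1)=0. \]
The denominator is at least $(1-\beta)^2(1-s^2)$, so $0\le g\le(1-\beta)^{-2}$. The eigenvalues of $W$ on $\1^\perp$ lie in $(-1,1)$. Hence $Q=g(W)$ annihilates $\1$, is positive definite on $\1^\perp$, and satisfies
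\[ \Theta Q-AQA=I-W^2. \]

The spectral measure of $W$ at vertex $i$ has second moment $\sum_jw_{ij}^2\le\delta$. Therefore $Q_{ii}\to g(0)=1/(\Theta-\beta^2)$ uniformly in $i$, and eventually $\gamma:=\rho\max_iQ_{ii}<1$. Since $\sum_iC_i=\rho(I-W^2)$, we obtain
\[ \E M^TQM=AQA+\sum_iQ_{ii}C_i\preceq\Theta Q-(1-\gamma)(I-W^2)\preceq\Theta'Q \]
for some $\Theta'\in(0,\Theta)$ that depends on the network. It follows that $2\lambda_1^\circ<\log\Theta$.

The condition $\alpha<\frac{1+\beta}{1-\beta}$ is equivalent to $\beta^2+\rho<1$, and we may then take $\Theta=1$. The centred opinions tend to zero exponentially fast in $L^2$, and hence almost surely. Because $M\1=\1$, the increment of the mean opinion at time $t$ is $\frac1N\1^T(M_t-I)$ applied to the centred opinions at time $t-1$. These increments are summable in $L^1$. This proves (ii).

If $\beta^2+\rho>1$, let $\Theta\downarrow\beta^2+\rho$ to get $\limsup2\lambda_1^\circ\le\log(\beta^2+\rho)$. The matching lower bound follows from (i) by letting $u\downarrow0$. By Oseledets' theorem, the vectors that grow at a rate smaller than $\lambda_1^\circ$ almost surely form a proper subspace. Fubini's theorem completes the proof of (iii).
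\end{proof}

\section{Appendix}

\subsection{The limiting law}

\begin{lemma}\label{L: explicit}
The function $H(r)=\frac r2f_{\beta,\rho}'(r)$ is a continuous distribution function. It is given by \eqref{E: H}, and increases strictly from $0$ to $1$, on the interval $\max(\beta^2-\rho,0)\le r^2\le\beta^2+\rho$. For $0<u<1$, the solution $r^2$ of $H(r)=1-u$ is the limit in Theorem \ref{t2}(i).
\end{lemma}

\begin{proof}
Put $s=\beta^2+r^2+\rho q$. Jensen's formula gives
\[ \langle\log(|\beta-z|^2+\rho q)\rangle=\log\frac{s+\sqrt{s^2-4\beta^2r^2}}2, \]
whose derivative in $q$ is $\rho/\sqrt{s^2-4\beta^2r^2}$.

If $|r^2-\beta^2|\ge\rho$, the maximiser is $q=0$ and $f_{\beta,\rho}(r)=\log\max(\beta^2,r^2)$. Otherwise the maximiser satisfies $s=\sqrt{\rho^2+4\beta^2r^2}$. Differentiating in $r^2$ with $q$ held at its optimal value gives
\[ H(r)=\frac{r^2}\rho-\frac{2\beta^2r^2}{\rho(s+\rho)}=\frac{r^2}\rho-\frac{s-\rho}{2\rho}, \]
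which is \eqref{E: H}. It takes the values $0$ and $1$ at the ends of the interval. Its derivative in $r^2$ is $(1-\beta^2/s)/\rho$, which is positive in the interior. The equation $H(r)=1-u$ reads $2r^2-(1-2u)\rho=s$. Squaring it and taking the larger root gives the stated value.
\end{proof}

\subsection{Sharpness of the assumptions}\label{SS: examples}

Put $\ell=\log(1/\delta)$ and $m=\lceil\ell\rceil$, and take $K=1$ and $r=e^{-2}$.

First let $M$ be the $m\times m$ cyclic permutation matrix, with one non-zero entry replaced by $\sqrt\delta\,\xi$. The product $P_m$ is diagonal, and all the exponents equal $(-\ell+\E\log\xi^2)/(2m)$. For small $\delta$ we therefore have
\[ \cL(r)=\frac{-\ell+\E\log\xi^2}m. \]
On the other hand, $\cF(r)$ does not depend on the law of $\xi$. Comparing two admissible laws with different values of $\E\log\xi^2$, we see that the error in Theorem \ref{t1} can be of order $1/\ell$.

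If instead $\xi$ has an atom at zero, then every exponent is $-\infty$. In that case $\cL(r)=-4$, while $\cF(r)\to-1$ as $\delta\to0$. So some regularity of the entry law is necessary.

Now replace the entries $1$ by $3\times3$ identity blocks, and the random entry by $\sqrt\delta\,G$, where $G$ is a $3\times3$ matrix with zero diagonal and standard normal entries elsewhere. If these entries are independent, all the exponents tend to $-1/2$. If $G$ is skew-symmetric, it is singular. Then at least one third of the exponents equal $-\infty$, and none exceeds $-1/2+o(1)$.

The individual rows have the same laws in these two cases, so $\cF$ is the same. Theorem \ref{t1} therefore fails for dependent rows, even for Gaussian matrices whose full covariance operator has norm at most $2\delta$.

\end{document}
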